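\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\def\R{\mathbb R}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\D{\mathcal D}
\def\K{\mathcal K}
\def\M{\mathcal M}
\def\Q{\mathcal Q}
\def\Ho{\mathcal H}
\def\e{\varepsilon}
\def\pa{\partial}

\begin{document}

\title{On the existence of unstable relativistic star clusters\\
before the first binding energy maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider families of steady states of the spherically symmetric
Einstein-Vlasov system which have a fixed equation of state and are
parametrized by the redshift. According to the weak binding energy
hypothesis, such a family is stable at least up to the first local maximum
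of its binding energy. We disprove this hypothesis for equations of state of
the standard form $\Phi(1-E/E_0)L^l$ with $\Phi$ increasing. For every
sufficiently large half-integer $l$ we construct a family of compactly
supported steady states which acquires an exponentially growing mode while
its binding energy is still strictly increasing. The growing mode is obtained
from a Birman-Schwinger principle, which reduces the eigenvalue problem to a
compact operator on functions of the radius. We verify the resulting
criterion near an explicitly solvable family. The isotropic case $l=0$ is not
decided by our result.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The system and the problem}

In general relativity, a star cluster without collisions is described by the
Einstein-Vlasov system. In spherical symmetry the unknowns are the
coefficients of the metric
$-e^{2\mu}dt^2+e^{2\lambda}dr^2+r^2d\omega^2$ and the phase-space density
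$f=f(t,r,w,L)\ge0$. Here $w$ is the radial momentum and $L$ is the square of
the angular momentum. With $\e=\sqrt{1+w^2+L/r^2}$ the equations are
\begin{gather}
\pa_tf+e^{\mu-\lambda}\frac w\e\,\pa_rf
+\Big(e^{\mu-\lambda}\Big(\frac L{r^3\e}-\mu'\e\Big)-\dot\lambda w\Big)\pa_wf=0,
\label{vlasov}\\
e^{-2\lambda}(2r\lambda'-1)+1=8\pi r^2\rho,\qquad
e^{-2\lambda}(2r\mu'+1)-1=8\pi r^2p,\label{field}\\
\dot\lambda=-4\pi re^{\lambda+\mu}j,\label{field3}\\
\rho=\int\e f\,dv,\qquad p=\int\frac{w^2}\e f\,dv,\qquad j=\int wf\,dv,
\label{sources}
\end{gather}
where $dv=\pi r^{-2}\,dw\,dL$. We require $\lambda(t,0)=0$ and
$\lambda,\mu\to0$ as $r\to\infty$, and we write $dx=4\pi r^2dr$. The mass,
the particle number, and the (fractional) binding energy are
\[
M=\int\rho\,dx,\qquad N=\iint e^\lambda f\,dv\,dx,\qquad E_b=\frac{N-M}N .
\]

Steady states of this system are typically stable at small redshift and
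unstable at large redshift. Since the 1960s the binding energy has been used
to locate the transition. The purpose of this paper is to show that the
transition can occur while $E_b$ is still increasing.

\subsection{Steady states, binding energy, and stability}

In a static metric, $L$ and the particle energy $E=e^\mu\e$ are conserved.
Steady states are commonly obtained from the ansatz
\begin{equation}\label{ansatz}
f_0=\varphi(E,L)=\Phi\Big(1-\frac E{E_0}\Big)L^l ,
\end{equation}
where $\Phi$ vanishes on $]-\infty,0]$ and $\Phi'>0$ on $]0,1]$; see
\cite{RaRe,GRS}. The steady state is called isotropic if $l=0$. For fixed
$\Phi$ and $l$ one obtains a family $(f_\kappa)$ with parameter
$\kappa=\ln E_0-\mu(0)>0$. The central redshift is $z_c=e^{-\mu(0)}-1$.

Linearization about a steady state gives an equation $\pa_t^2g+\A g=0$ with a
self-adjoint operator $\A$, the Antonov operator. We say that the steady state
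is \emph{linearly unstable} if $\A$ has a negative eigenvalue. Such an
eigenvalue corresponds to an exponentially growing, spherically symmetric mode.

G\"unther, Straub, and Rein \cite[Section~1.1]{GSR} distinguish two
conjectures on families of steady states parametrized by the redshift; see also
\cite[Section~8]{Re23}.
\begin{itemize}
\item The \emph{strong binding energy hypothesis} says that stability is lost
exactly at the first local maximum of $E_b$.
\item The \emph{weak binding energy hypothesis} says that all steady states
before this maximum are stable.
\end{itemize}
The simulations in \cite{GSR} contradict the first statement and support the
second.

\subsection{Main results}

\subsubsection*{The weak binding energy hypothesis fails}

Our main result is Theorem~\ref{main}. For every sufficiently large
half-integer $l$ it provides an ansatz \eqref{ansatz} and numbers
$0<\kappa_*<\kappa_1$ such that
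\begin{itemize}
\item the steady states with $0<\kappa\le\kappa_1$ have compact support, and
$z_c$ is strictly increasing along the family;
\item $E_b$ is strictly increasing on $]0,\kappa_*]$, and its first local
maximum lies in $]\kappa_*,\kappa_1[$;
\item $f_{\kappa_*}$ is linearly unstable.
\end{itemize}

\subsubsection*{The Birman-Schwinger principle}

The Antonov operator is the difference of a non-negative operator and an
operator whose range consists of functions $w\,G(r)$. Had\v zi\'c, Rein, and
Straub \cite{HRS} used this structure in the Newtonian case to reduce the
search for oscillating modes to a compact operator acting on $G$, the Mathur
operator. An eigenvalue exists as soon as a test function shows that the norm
of this operator exceeds one. We use the same reduction for negative
eigenvalues in the relativistic case (Theorem~\ref{criterion}). One test
function then gives an instability criterion which involves only macroscopic
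quantities (Proposition~\ref{Qprop}).

\subsubsection*{The two thresholds}

For each $l$ there is a critical equation of state whose steady states are
explicit and have infinite extent. We compare this criterion with the binding
energy along the critical family. Let $\alpha=2l+2$, let
$b_*=(\sqrt{33}-5)/4$, and write $z_c=2b_*+2\tau/\alpha$ with $\tau$ fixed.
For large $l$ we prove that
\begin{align*}
&\text{the instability criterion holds if}&
\sqrt{33}\,\tau&>1+\tfrac12b_*=1.0930\ldots,\\
&\text{$E_b$ increases on all of $]0,z_c]$ if}&
\sqrt{33}\,\tau&<\tfrac14(2+13b_*)=1.1049\ldots .
\end{align*}
The two conditions are compatible because $b_*>2/11$. A slightly subcritical
equation of state retains both properties and has compactly supported steady
states.

\subsubsection*{Scope}

The instability is linear, and the steady states are anisotropic. We give no
explicit lower bound for $l$. We prove compact support only for
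$\kappa\le\kappa_1$, a range which contains the first maximum of $E_b$.
Whether the weak hypothesis holds for all isotropic equations of state remains
open.

\subsection{Background and earlier work}

The use of the binding energy as an indicator of instability goes back to
Zel'dovich and Podurets \cite{ZP}. Ipser and Thorne \cite{IT} developed the
linear theory, and Ipser \cite{Ip} gave a formal argument for the weak
hypothesis in the isotropic case. Simulations found the onset of instability at
the first maximum of $E_b$, both for isotropic \cite{ST} and for anisotropic
families \cite{AR,Gue}. In \cite{GSR} the onset was observed beyond this
maximum. We know of no earlier example, numerical or analytical, of a monotone
ansatz \eqref{ansatz} for which it comes before the maximum. In our example the
redshift interval on which we prove this has length about $0.004/\alpha$, so it
would be hard to see numerically.

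On the rigorous side, Had\v zi\'c and Rein \cite{HR13,HR15} proved linear
stability at small redshift. Had\v zi\'c, Lin, and Rein \cite{HLR} proved
instability at sufficiently large redshift. Neither result locates the
transition relative to the maximum of $E_b$. For fluid stars, in contrast, a
turning point principle is known \cite{HL}.

The reduction to functions of the radius originates with Mathur \cite{Ma} and
was made rigorous in \cite{HRS} and by Kunze \cite{Ku}. G\"unther, Rein, and
Straub \cite{GRS} extended it to the Einstein-Vlasov system, assuming that the
effective potential has a single well. We work strictly below zero and do not
need this assumption. Test functions containing the factor $rw$ appear in
\cite{KS,HR13}.

For $l=0$ the explicit family is due to Buchdahl \cite{Bu}, and its
distribution function to Fackerell \cite{Fa}. The anisotropic versions are the
relativistic hypervirial models of Nguyen and Lingam \cite{NL}. Our proof of
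compact support uses an identity of Pohozaev type, in the spirit of Simon
\cite{Si}. The monotonicity of the ansatz is proved by the barrier method for
real-rooted polynomials \cite{BSS,MSS}.

\subsection{Outline}

The steady states are constructed in Section~\ref{S:steady}, and the Antonov
operator is defined in Section~\ref{S:lin}. Section~\ref{S:bind} treats the
binding energy. In Section~\ref{S:modes} we derive the criterion for growing
modes and prove the main theorem. The two appendices contain the facts about
the critical ansatz which are used along the way.

\section{Steady states}\label{S:steady}

Throughout, $k$ is a large integer and
\[
l=k-\tfrac32,\qquad \alpha=2l+2=2k-1 .
\]

\subsection{General properties}

For a steady state of the form \eqref{ansatz} let
\[
a=\frac{e^\mu}{E_0},\qquad \eta=1-a,\qquad \psi(\xi)=\Phi(1-\xi),\qquad
X=1-\e^{-2},
\]
so that $X$ is the squared speed of a particle. For $i\ge0$ we define the
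moments
\begin{equation}\label{moments}
\varrho_i=\int\e X^if_0\,dv
=C_l\,r^{\alpha-2}a^{-2k-1}\int_a^1\psi(\xi)(\xi^2-a^2)^{k-1+i}\xi^{2-2i}\,d\xi .
\end{equation}
They vanish for $a\ge1$. The angular average of $w^2/(\e^2-1)$ with weight
$L^l$ equals $1/(\alpha+1)$. Hence
\begin{equation}\label{angular}
\rho=\varrho_0,\qquad p=\frac{\varrho_1}{\alpha+1},\qquad
\int\frac{w^2X}\e f_0\,dv=\frac{\varrho_2}{\alpha+1}.
\end{equation}
Substituting $\xi=a\e$ in \eqref{moments} and integrating by parts in $\e$, we
obtain, at fixed $r$,
\begin{equation}\label{recursion}
-a\,\pa_a\varrho_i=(3-2i)\varrho_i+2(k-1+i)\varrho_{i-1},\qquad i\ge1 .
\end{equation}
In particular, $-a\pa_ap=\rho+p$. On the support we also use the ratios
\[
\nu=\frac1\rho\int f_0\,dv,\qquad I=\frac{\varrho_2}{\varrho_1},
\]
which are functions of $a$ alone.

The static field equations reduce to
\begin{equation}\label{TOV}
m'=4\pi r^2\rho,\qquad \frac{a'}a=\frac{m+4\pi r^3p}{r(r-2m)},\qquad
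m(0)=0,\quad a(0)=e^{-\kappa},
\end{equation}
with $e^{-2\lambda}=1-2m/r$ and $E_0=1/a(\infty)$. The support is compact if
$a(\infty)>1$. We abbreviate
\[
\Lambda=e^\lambda,\qquad u=r\mu',\qquad P=4\pi r^2\Lambda^2p,\qquad
q=4\pi r^2\Lambda^2(\rho+p).
\]
Then
\begin{equation}\label{ids}
u=P+\tfrac12(\Lambda^2-1),\qquad r\lambda'=q-u,\qquad
ru'=q(1+u)-u-2u^2+\alpha P .
\end{equation}
The first two identities are \eqref{field}. The third follows by
differentiating the first and using $rp'=(\alpha-2)p-u(\rho+p)$.

\subsection{The critical family}

For $0\le\delta\le1$ we define
\begin{equation}\label{Pi}
\Pi_0(a)=a^{2k}(1-a)^{4k-\delta},\qquad \Pi_{i+1}=-\frac1a\Pi_i',\qquad
\psi_\delta=-C_\delta\,\Pi_k' .
\end{equation}
The constant $C_\delta>0$ is fixed below. We use $\psi_\delta$ on $[a_1,1]$,
where $a_1=21/29$, and we put $\kappa_1=-\ln a_1$. Steady states with
$\kappa\le\kappa_1$ involve only these values of $\psi_\delta$.

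We have $\psi_\delta'=-(1-a)^{3k-2-\delta}W_\delta(a)$, where $W_\delta$ is a
polynomial whose coefficients are continuous in $\delta$, and $W_0(1)\neq0$.
By Lemma~\ref{monotone}, $W_0>0$ on $[a_1,1]$ for large $k$. Hence
$\psi_\delta'<0<\psi_\delta$ on $[a_1,1[$ for small $\delta$. We put
$\Phi_\delta(\eta)=\psi_\delta(1-\eta)$ for $0\le\eta\le1-a_1$ and
$\Phi_\delta=0$ for $\eta<0$. We then extend $\Phi_\delta$ to a $C^1$ function
with positive derivative on $]0,1]$.

Applying $-a^{-1}\pa_a$ to $\int_a^1\psi_\delta(\xi)(\xi^2-a^2)^kd\xi$ a total
of $k$ times gives $2^kk!\,C_\delta\Pi_k$, and all intermediate expressions
vanish at $a=1$. The integral therefore equals $2^kk!\,C_\delta\Pi_0$. By
\eqref{moments}--\eqref{recursion} we can choose $C_\delta$ such that
\begin{equation}\label{eos}
4\pi\rho=r^{\alpha-2}\eta_+^n,\qquad
4\pi p=\frac{r^{\alpha-2}\eta_+^{n+1}}{(n+1)\,a},\qquad n=2\alpha+1-\delta .
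\end{equation}
The substitution $\xi=1-\eta\sigma$ in the integrals shows that $\nu$, $I$, and
$\varrho_i/(\eta^i\rho)$ are smooth functions of $(\eta,\delta)$ up to
$\eta=0$.

We call the case $\delta=0$ \emph{critical}. In this case it is convenient to
use the variables
\[
b=\frac{1-a}{2a}=\frac{\varrho_1}{\varrho_0},\qquad
h=\frac{1-a}{1+a}=\frac b{1+b}.
\]
We denote their central values by $b_0$ and $h_0$. The condition
$\kappa\le\kappa_1$ then reads $b_0\le b_1=4/21$.

\begin{lemma}\label{explicit}
For $\delta=0$ the solution of \eqref{TOV} is given, in terms of a parameter
$c\in[0,1[$, by
\begin{gather*}
h=h_0(1-c)^{1/\alpha},\qquad
r=\frac M{2h_0}\Big(\frac c{1-c}\Big)^{1/\alpha}(1+h)^2,\\
m=Mc^{1+1/\alpha}\big(1+(1-c)h\big),\qquad M=\frac{(\alpha+1)^{1/\alpha}}{2h_0}.
\end{gather*}
It satisfies $E_0=1$, $z_c=2b_0$, and
\begin{equation}\label{explid}
\Lambda=\frac{1+2b}{1+2b(1-c)},\qquad u=(1+b)(\Lambda-1),\qquad
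\Lambda\,dm=M\,\frac{1+2b}{1+b}\,d\big(c^{1+1/\alpha}\big).
\end{equation}
\end{lemma}

\begin{proof}
The formulas give $1-2m/r=\Lambda^{-2}$ with $\Lambda=(1+h)/(1+h-2ch)$, and
\[
\frac{dr}{dc}=\frac r{\alpha c(1-c)\Lambda},\qquad
\frac{dm}{dc}=M\Big(1+\frac1\alpha\Big)c^{1/\alpha}\,\frac{1+h}\Lambda,\qquad
\frac{d\ln a}{dc}=\frac{2h}{\alpha(1-c)(1-h^2)} .
\]
This yields \eqref{explid}, as well as
\[
m'=\frac{2(\alpha+1)c(1-c)h}{1+h}=r^\alpha\eta^{2\alpha+1},\qquad
u-\tfrac12(\Lambda^2-1)=\Lambda^2m'\,\frac b{\alpha+1}.
\]
These are the equations \eqref{TOV} for the equation of state \eqref{eos}.
Finally, $a\to1$ as $c\to1$.
\end{proof}

For later use we note that $b=b_0\sigma/(1+b_0(1-\sigma))$ with
$\sigma=(1-c)^{1/\alpha}$. Hence
\begin{equation}\label{bexp}
b=b_0+\frac1\alpha\,b_0(1+b_0)\ln(1-c)
+O\Big(\frac{\ln^2(1-c)}{\alpha^2}\Big)
\end{equation}
in $C^1$ with respect to $b_0\in[0,b_1]$, uniformly in $c$.

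\subsection{Compactly supported steady states}

We now fix $k$ and let $\delta\to0$. We use the parameter $\theta=1-e^{-\kappa}$,
which ranges up to $\theta_1=1-a_1$.

\begin{prop}\label{compact}
For sufficiently small $\delta>0$ and $0<\kappa\le\kappa_1$, the steady states
with ansatz $\Phi_\delta$ have compact support. Their central redshift is
strictly increasing in $\kappa$ and tends to $0$ as $\kappa\to0$. Moreover, the
following hold as $\delta\to0$.
\begin{itemize}
\item[(a)] As a function of $\theta$, the ratio $N/M$ converges in
$C^1([0,\theta_1])$ to the ratio of the critical family.
\item[(b)] $E_0\to1$, and $M^{-1}\int\Gamma(a,\Lambda,u)\,dm$ converges to its
critical value for every $\kappa$ and every continuous function $\Gamma$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: A Pohozaev identity.} Let
\[
Z=(\Lambda-1)(1+a)-2au=(\Lambda-1)(1-a\Lambda)-2aP .
\]
Using \eqref{ids} and $ra'=au$, we find
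\[
rZ'=(q-P)(Z+1-a)-2(\alpha+1)aP-\tfrac12\Lambda(\Lambda+1)Z .
\]
By \eqref{eos}, $(1-a)(q-P)=(n+1)aP$. Since
$q-P=r\lambda'+\frac12(\Lambda^2-1)$, it follows that
\[
rZ'=\big(r\lambda'-\tfrac12(1+\Lambda)\big)Z-\delta aP .
\]
Therefore the function
\begin{equation}\label{poho}
r\,Z\,\Lambda^{-1}\exp\Big(\int_0^r\frac{\Lambda-1}{2r'}\,dr'\Big)
\end{equation}
vanishes at $r=0$. For $\delta>0$ it is non-increasing, and it is negative for
$r>0$.

\emph{Step 2: Continuous dependence.} Put $s=\theta^{(n-1)/\alpha}r$,
$\eta=\theta Y$, and $m/r=\theta\hat m/s$. Then \eqref{TOV} becomes
\begin{equation}\label{scaled}
\frac{d\hat m}{ds}=s^\alpha Y_+^n,\qquad
\frac{dY}{ds}=-\frac{(1-\theta Y)\hat m+\theta s^{\alpha+1}Y_+^{n+1}/(n+1)}
{s(s-2\theta\hat m)},
\end{equation}
with $Y(0)=1$ and $\hat m(0)=0$. This system makes sense for $\theta=0$ as
well. For $\delta=0$, Lemma~\ref{explicit} gives
\[
s=\Big(\frac{(\alpha+1)c}{1-c}\Big)^{1/\alpha}\Big(\frac{1+h}{1+h_0}\Big)^2,
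\qquad Y=(1-c)^{1/\alpha}\,\frac{1+h_0}{1+h}.
\]
Thus, uniformly in $\theta\in[0,\theta_1]$, we have $sY\le2$ and
$2\theta\hat m/s<1/2$, and $\hat m$ lies between two positive constants for
$s\ge1$.

Let $K>2$ be a constant to be chosen. Let $\chi$ be a smooth cut-off function
with $\chi=1$ on $]-\infty,1]$ and $\chi=0$ on $[2,\infty[$. We modify
\eqref{scaled} by multiplying $Y_+^n$ and $Y_+^{n+1}$ by $\chi(sY/K)$. The
critical solutions also solve the modified system. Near them, the right-hand
sides and their first derivatives with respect to $(Y,\hat m,\theta)$ are
continuous, and they are $O(s^{-2})$ as $s\to\infty$, because
$n-1-\alpha\ge2$.

We apply the usual contraction argument near $s=0$ and Gronwall's inequality
afterwards. For small $\delta$ this gives a solution of the modified system on
$[0,\infty[$. This solution and its $\theta$-derivative are continuous in
$(\theta,\delta)$, uniformly in $s$.

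\emph{Step 3: Removal of the cut-off.} Let $\theta>0$. As long as $sY\le K$,
the solution satisfies \eqref{scaled}, so that $Z\le0$ by Step~1. This means
\[
\eta\le a(\Lambda-1)+\frac{2aP}{\Lambda-1}.
\]
The quantity $\Lambda-1$ is comparable to $\theta\hat m/s$, and
$aP=\Lambda^2\theta^2s^\alpha Y_+^{n+1}/(n+1)$. For $s\ge1$ we obtain
\[
sY\le C_0+C_0\,s^{-\alpha+\delta}(sY_+)^{n+1}.
\]
The constant $C_0$ depends only on the bounds for the critical solutions, once
$\delta$ is small.

We choose $K=C_0+3$, and then $S\ge1$ with $C_0S^{1-\alpha}K^{2\alpha+2}\le1$.
For small $\delta$, Step~2 gives $sY<K$ on $[0,S]$. The last inequality then
keeps $sY\le C_0+1$ for $s\ge S$. The cut-off is therefore inactive. By
continuity, the same is true for $\theta=0$.

\emph{Step 4: Conclusion.} As $r\to\infty$ we have $r(\Lambda-1)\to M$ and
$rP\to0$. Hence $rZ\to M(1-a(\infty))$, and the integral in \eqref{poho}
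converges. Step~1 gives $a(\infty)>1$, so the support is compact.

Next,
\[
1+z_c=\frac{1-\theta Y(\infty)}{1-\theta},\qquad
\frac NM=\frac1{\hat m(\infty)}\int_0^\infty\Lambda\,\nu\,s^\alpha Y_+^n\,ds .
\]
By Step~2, $Y(\infty)\to0$ in $C^1([0,\theta_1])$ as $\delta\to0$. This proves
the claims about $z_c$ and $E_0$. The last integrand and its $\theta$-derivative
are continuous in $(\theta,\delta)$ and are bounded by $C(1+s)^{-2}$. Dominated
convergence gives (a), and (b) follows in the same way.
\end{proof}

\section{Linearization and the Antonov operator}\label{S:lin}

We fix one of the compactly supported steady states constructed above. Let $R$
be its radius, and let $\Omega=\{f_0>0\}$ in the variables $(r,w,L)$. The
derivative $\varphi'=\pa_E\varphi$ is negative and bounded on $\Omega$. Let
\[
H=L^2\big(\Omega;\,e^\lambda|\varphi'|\,dv\,dx\big),
\]
and let $\Ho$ be the subspace of functions which are odd in $w$. For $g\in H$ we
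put
\[
j_g=\int|\varphi'|\,w\,g\,dv,\qquad p_g=\int|\varphi'|\,\frac{w^2}\e\,g\,dv .
\]
We have $\pa_wf_0=-|\varphi'|e^\mu w/\e$. Integration by parts in $w$ and
\eqref{angular} therefore give
\begin{equation}\label{ibp}
e^\mu\!\int|\varphi'|w^2\,dv=\rho+p,\qquad
e^\mu\!\int|\varphi'|w^2X\,dv=p\,(\alpha+3-I).
\end{equation}

The characteristic flow $\dot r=e^{-\lambda}\pa_wE$,
$\dot w=-e^{-\lambda}\pa_rE$ preserves $\Omega$, $E$, $L$, and the measure of
$H$. Its generator
\[
\D=e^{\mu-\lambda}\Big(\frac w\e\,\pa_r+\Big(\frac L{r^3\e}-\mu'\e\Big)\pa_w\Big)
\]
is skew-adjoint on $H$. The measure is finite. Hence every bounded
$g\in C^1(\Omega)$ with bounded $\D g$ belongs to the domain $\mathrm D(\D)$,
and $\D g$ is orthogonal to the constants. We define
\begin{align*}
\B g&=-\D g+4\pi re^{\lambda+2\mu}\Big(\frac{w^2}\e\,j_g-w\,p_g\Big),\\
(\K g)(r)&=4\pi r\,e^{(\lambda+3\mu)/2}\sqrt{1+2u}\;j_g(r).
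\end{align*}
The operator $\B+\D$ is bounded and skew-symmetric. Hence $\B$ is skew-adjoint
on $\mathrm D(\D)$, and it reverses the parity in $w$. The operator
$\K\colon\Ho\to L^2(]0,R[)$ is bounded, and
\[
\K^*\K g=4\pi e^{3\mu}(1+2u)\,w\,j_g .
\]

We substitute $f=f_0+|\varphi'|g$ into \eqref{vlasov}--\eqref{sources} and
denote the perturbations of the metric by $\tilde\lambda$ and $\tilde\mu$. To
first order,
\[
\pa_t\tilde\lambda=-4\pi re^{\lambda+\mu}j_g,\qquad
\tilde\mu'=4\pi re^{2\lambda}p_g+\frac{1+2u}r\,\tilde\lambda,\qquad
\pa_tg=\B g-e^{2\mu-\lambda}\,\frac{1+2u}r\,w\,\tilde\lambda .
\]
The odd part of $g$ therefore satisfies $\pa_t^2g+\A g=0$, where $\A$ is defined
as follows.

\begin{defn}
The Antonov operator is $\A=-\B^2-\K^*\K$ on $\mathrm D(\B^2)\cap\Ho$.
\end{defn}

It is self-adjoint on $\Ho$. Up to the unitary map $g\mapsto|\varphi'|g$, it is
the operator of \cite{IT,HLR,GRS}. An eigenvalue $-\gamma<0$ yields a solution
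which grows like $e^{\sqrt\gamma\,t}$.

\section{The binding energy of the critical family}\label{S:bind}

The binding energy $E_b=1-M/N$ increases if and only if $N/M$ does. Let
\[
d(b)=1-5b-2b^2 .
\]
Its positive root is $b_*=(\sqrt{33}-5)/4$, and $d'(b_*)=-(5+4b_*)=-\sqrt{33}$.
Since $d(2/11)=3/121$ and $d(4/21)=-11/441$, we have
\begin{equation}\label{bstar}
\tfrac2{11}<b_*<b_1 .
\end{equation}

\begin{prop}\label{binding}
Let $\delta=0$, and fix $\tau>0$ with $\sqrt{33}\,\tau<(2+13b_*)/4$. For large
$k$, the derivative of $N/M$ with respect to $b_0$ is positive on
$[0,b_*+\tau/\alpha]$ and negative at $b_1$.
\end{prop}

\begin{proof}
By \eqref{explid},
\[
\frac NM=\int_0^1F(b)\,d\big(c^{1+1/\alpha}\big),\qquad
F=\frac{1+2b}{1+b}\,\nu .
\]
Lemma~\ref{momentlemma} gives $F=F_0+F_1/\alpha+o(1/\alpha)$ in $C^1([0,b_1])$,
where
\[
F_0=\frac{(1+2b)\sqrt{1-b}}{1+b},\qquad
F_1=-\frac3{16}\,\frac{b^2(1-2b)}{(1-b)^2}\,F_0 .
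\]
We insert \eqref{bexp} and use $\int_0^1\ln(1-c)\,dc=-1$. This gives, uniformly
on $[0,b_1]$,
\begin{equation}\label{NM}
\frac d{db_0}\frac NM=F_0'(b_0)
+\frac1\alpha\big(F_1-b(1+b)F_0'\big)'(b_0)+o\Big(\frac1\alpha\Big).
\end{equation}
Here
\[
F_0'=\frac{F_0\,d(b)}{2(1+2b)(1-b^2)} .
\]
Thus $F_0'>0$ on $[0,b_*[$, while $F_0'(b_1)<0$ and $F_0''(b_*)<0$. This settles
the sign at $b_1$, and on $[0,b_*]$ outside any fixed neighborhood of $b_*$.

Near $b_*$ the function $F_0'$ is decreasing, so
$F_0'(b_0)\ge F_0'(b_*+\tau/\alpha)$ for $b_0\le b_*+\tau/\alpha$. By \eqref{NM}
it remains to check that
\[
F_0''\,\big(\tau-b(1+b)\big)+F_1'>0\qquad\text{at }b=b_* .
\]
At this point,
\[
F_0''=-\frac{\sqrt{33}\,F_0}{2(1+2b)(1-b^2)},\qquad
F_1'=-\frac38\,\frac{b(1-3b+b^2)}{(1-b)^3}\,F_0 .
\]
The condition therefore reads
\[
\sqrt{33}\,\tau<(5+4b)\,b(1+b)
-\frac34\,\frac{b(1+b)(1+2b)(1-3b+b^2)}{(1-b)^2}.
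\]
The equation $d(b_*)=0$ implies
\[
(1+b)(1+2b)=2(1-b),\qquad \frac b{1-b}=\frac{1+2b}6,\qquad
1-3b+b^2=\frac{3-11b}2 .
\]
With these relations, the right-hand side of the condition equals
\[
\frac{19b_*-1}2-\frac{25b_*-4}4=\frac{2+13b_*}4 .\qedhere
\]
\end{proof}

\section{Existence of growing modes}\label{S:modes}

\subsection{The Mathur operator and a criterion for instability}

We return to the setting of Section~\ref{S:lin}.

\begin{defn}
For $\gamma>0$ the Mathur operator is
\[
\M_\gamma=\K\,(\gamma-\B^2)^{-1}\K^*\colon L^2(]0,R[)\to L^2(]0,R[).
\]
\end{defn}

\begin{lemma}\label{mathur}
The operator $\M_\gamma$ is symmetric, non-negative, and compact. It is norm
continuous in $\gamma$, and $\|\M_\gamma\|\le\|\K\|^2/\gamma$. Moreover,
\begin{equation}\label{norm}
\|\M_\gamma\|=\sup_{0\ne g\in\mathrm D(\D)\cap\Ho}
\frac{\|\K g\|^2}{\|\B g\|^2+\gamma\|g\|^2}.
\end{equation}
\end{lemma}

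\begin{proof}
We have $\M_\gamma=TT^*$ with $T=\K(\gamma-\B^2)^{-1/2}$. This gives all claims
except compactness. For compactness it suffices to show that $\K$ is compact on
$\mathrm D(\D)\cap\Ho$ with the graph norm.

Let $J=r^2e^{2\mu}j_g$. For $\zeta\in C^1_c(]0,R[)$ we have
$\D(E\zeta)=e^{2\mu-\lambda}w\zeta'$. Skew-symmetry of $\D$ then shows that, in
the weak sense,
\[
J'=r^2e^\lambda\int|\varphi'|\,E\,\D g\,dv .
\]
By the Cauchy-Schwarz inequality,
\[
\int_0^R\frac{J^2+(J')^2}{r^2}\,dr\le C\big(\|g\|^2+\|\D g\|^2\big).
\]
So $J$ is bounded in $H^1(]0,R[)$ and vanishes at $0$, and $|J|\le Cr^{3/2}$,
on bounded sets in the graph norm. Since $\K g$ equals $J/r$ times a fixed
bounded function, compactness follows from the Arzel\`a-Ascoli theorem and
dominated convergence.
\end{proof}

\begin{theorem}[Criterion for growing modes]\label{criterion}
The operator $\A$ has a negative eigenvalue if and only if
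$\|\M_\gamma\|\ge1$ for some $\gamma>0$.
\end{theorem}

\begin{proof}
Suppose that $\A g=-\gamma g$ with $g\neq0$. Then
$g=(\gamma-\B^2)^{-1}\K^*\K g$. Hence $G=\K g$ is non-zero and satisfies
$\M_\gamma G=G$.

Conversely, suppose that $\|\M_\gamma\|\ge1$. By Lemma~\ref{mathur} we can
increase $\gamma$ until $\|\M_\gamma\|=1$. By compactness there is then $G\ne0$
with $\M_\gamma G=G$. The function $g=(\gamma-\B^2)^{-1}\K^*G$ satisfies
$\K g=G$ and $\A g=-\gamma g$.
\end{proof}

\begin{prop}\label{Qprop}
The steady state is linearly unstable if
\[
\Q:=\int e^{\lambda+3\mu}
\Big[(\rho+p)\big(u-u^2+P(I-3)\big)-3up\,(\alpha+3-I)\Big]\,dx<0 .
\]
\end{prop}

\begin{proof}
We use the test function $g=e^{\lambda+\mu}rw\in\mathrm D(\D)\cap\Ho$. By
\eqref{ibp}, $j_g=re^\lambda(\rho+p)$, and $p_g=0$. Hence
\[
\|\K g\|^2=\int e^{\lambda+3\mu}\,q(1+2u)(\rho+p)\,dx .
\]
Next, $\D(rw)=e^{-\lambda}E(X-u)$ and $r(\lambda+\mu)'=q$. The derivative of
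$e^{\lambda+\mu}$ therefore cancels the non-local part of $\B g$, and
\[
\B g=-e^\mu E\,(X-u).
\]

Along characteristics, $X=1-e^{2\mu}/E^2$ is a function of $r$ with
$r\pa_rX=-2u(1-X)$. For $\Theta=e^{\lambda+2\mu}E\,rw\,(X-u)$ we obtain
\begin{align*}
\D\Theta
&=(\B g)^2+e^{4\mu}w^2\big[(q+u)(X-u)-2u(1-X)-ru'\big]\\
&=(\B g)^2-e^{4\mu}w^2\big[q(1+2u)+u-u^2+\alpha P-(q+3u)X\big],
\end{align*}
where we used \eqref{ids}. The integral of $\D\Theta$ with respect to the
measure of $H$ vanishes. With \eqref{ibp} it follows that
\[
\|\B g\|^2-\|\K g\|^2
=\int e^{\lambda+3\mu}\Big[(\rho+p)(u-u^2+\alpha P)-(q+3u)\,p\,(\alpha+3-I)\Big]dx .
\]
This equals $\Q$, because $qp=P(\rho+p)$. If $\Q<0$, then \eqref{norm} gives
$\|\M_\gamma\|>1$ for small $\gamma$, and Theorem~\ref{criterion} applies.
\end{proof}

\subsection{Growing modes before the binding energy maximum}

The integral $\Q$ also converges for the critical family, where we can evaluate
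it asymptotically.

\begin{prop}\label{Qneg}
Let $\delta=0$ and $b_0=b_*+\tau/\alpha$ with $\tau$ fixed. Then
\[
\lim_{k\to\infty}\frac{\alpha\Q}M
=\frac{b_*}{(1+b_*)(1+2b_*)^2}\Big(1+\frac{b_*}2-\sqrt{33}\,\tau\Big).
\]
\end{prop}

\begin{proof}
We have $p=b\rho/(\alpha+1)$ and $e^\mu=1/(1+2b)$. By \eqref{explid},
\[
\frac\Q M=\int_0^1\frac V{(1+b)(1+2b)^2}\,d\big(c^{1+1/\alpha}\big),
\]
where
\[
V=\Big(1+\frac b{\alpha+1}\Big)\big(u-u^2+P(I-3)\big)
-3ub\,\frac{\alpha+3-I}{\alpha+1}.
\]
Lemma~\ref{momentlemma} gives $V=(1+b/\alpha)V_0+V_1/\alpha+o(1/\alpha)$,
uniformly in $c$, with
\[
V_0=u-u^2+P(b-3)-3ub,\qquad V_1=\tfrac32b(1-2b)P-6b(1-b)u .
\]
We insert $u=(1+b)(\Lambda-1)$ and $P=u-\frac12(\Lambda^2-1)$. The leading term
then factorizes:
\[
V_0=\tfrac12(\Lambda^2-1)\,d(b).
\]
By \eqref{bexp},
$\alpha\,d(b)\to-\sqrt{33}\,\big(\tau+b_*(1+b_*)\ln(1-c)\big)$, and this
convergence is dominated by $C(1+|\ln(1-c)|)$.

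From now on $b=b_*$, also in the formulas for $\Lambda$, $u$, and $P$. It
remains to compute
\[
\mathcal J=\int_0^1\Big[-\frac{\sqrt{33}}2(\Lambda^2-1)
\big(\tau+b(1+b)\ln(1-c)\big)+V_1\Big]\,dc .
\]
Let $\bar\Lambda=\int_0^1\Lambda\,dc$. An antiderivative of $\Lambda^2$ is
$-(1+2b)(1-c)\Lambda$. Hence
\begin{gather*}
\int_0^1(\Lambda^2-1)\,dc=2b,\qquad
\int_0^1(\Lambda^2-1)\ln(1-c)\,dc=1-(1+2b)\bar\Lambda,\\
\int_0^1u\,dc=(1+b)(\bar\Lambda-1),\qquad
\int_0^1P\,dc=(1+b)(\bar\Lambda-1)-b .
\end{gather*}
With $\sqrt{33}=5+4b$ we obtain
\begin{align*}
\frac{\mathcal J}b={}&-\sqrt{33}\,\tau
+(1+b)\bar\Lambda\Big[\tfrac12(5+4b)(1+2b)+\tfrac32(1-2b)-6(1-b)\Big]\\
&-\tfrac12(5+4b)(1+b)-\tfrac32(1-4b^2)+6(1-b^2).
\end{align*}
The square bracket equals $-2d(b)=0$. The second line equals
$2-\frac92b-2b^2=1+\frac12b$. This proves the claim.
\end{proof}

\begin{theorem}[Failure of the weak binding energy hypothesis]\label{main}
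Let $k$ be a sufficiently large integer, and let $l=k-\frac32$. There exist
$0<\kappa_*<\kappa_1$ and $\Phi\in C^1(]-\infty,1])$, with $\Phi=0$ on
$]-\infty,0]$ and $\Phi'>0$ on $]0,1]$, such that the steady states $f_\kappa$
with ansatz \eqref{ansatz} have the following properties.
\begin{itemize}
\item[(a)] For $0<\kappa\le\kappa_1$ they have finite mass and compact support.
The central redshift is strictly increasing in $\kappa$ and tends to $0$ as
$\kappa\to0$.
\item[(b)] We have $E_b'(\kappa)>0$ for $0<\kappa\le\kappa_*$, and
$E_b'(\kappa_1)<0$. In particular, $E_b$ has a local maximum in
$]\kappa_*,\kappa_1[$ and none before.
\item[(c)] The Antonov operator of $f_{\kappa_*}$ has a negative eigenvalue.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{bstar},
\[
\frac{2+13b_*}4-\Big(1+\frac{b_*}2\Big)=\frac{11b_*-2}4>0 .
\]
We can therefore fix $\tau$ with $1+b_*/2<\sqrt{33}\,\tau<(2+13b_*)/4$.

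Next we fix $k$ so large that Lemma~\ref{monotone} and
Proposition~\ref{binding} apply, that $b_*+\tau/\alpha<b_1$, and that $\Q<0$ for
the critical steady state with $b_0=b_*+\tau/\alpha$. The last condition can be
met by Proposition~\ref{Qneg}. Let $\kappa_*=\ln(1+2b_*+2\tau/\alpha)$ be the
parameter of this steady state.

Finally, we take $\Phi=\Phi_\delta$ with $\delta>0$ small. Part (a) is contained
in Proposition~\ref{compact}. For the critical family, the derivative of $N/M$
with respect to $\theta=2b_0/(1+2b_0)$ is positive on the compact interval
$[0,1-e^{-\kappa_*}]$ and negative at $\theta_1$. By
Proposition~\ref{compact}(a) these signs persist for small $\delta$, which
proves (b).

We can write $\Q=E_0^3\int\Gamma_\delta(a,\Lambda,u)\,dm$ with continuous
functions $\Gamma_\delta$ which converge locally uniformly to $\Gamma_0$. By
Proposition~\ref{compact}(b), the inequality $\Q<0$ at $\kappa_*$ persists as
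well. Proposition~\ref{Qprop} now gives (c).
\end{proof}

\appendix

\section{Monotonicity of the critical ansatz}

\begin{lemma}\label{monotone}
For $\delta=0$ and large $k$ we have $\Pi_k'<0<\Pi_k''$ on $[a_1,1[$.
\end{lemma}

\begin{proof}
By induction and Rolle's theorem, each $\Pi_i$ with $0\le i\le k$ is a
polynomial all of whose zeros lie in $[0,1]$. It vanishes to order $2k-2i$ at
$0$ and to order $4k-i$ at $1$. Let
\[
x_i=\frac12+\sum_{i'=0}^{i-1}\frac1{4k+i'} .
\]
We claim that, for $0\le i\le k$,
\begin{equation}\label{barrier}
\Pi_i>0\quad\text{and}\quad-\frac{\Pi_i'}{\Pi_i}\ge4k+i\qquad\text{on }[x_i,1[.
\end{equation}
This is true for $i=0$, because $-\Pi_0'/\Pi_0=2k(3a-1)/(a(1-a))$ is increasing
and equals $4k$ at $a=1/2$.

Assume \eqref{barrier} for some $i\le k$. Let $\vartheta=-\Pi_i/\Pi_i'$ and
$\beta=1/(4k+i)$, so that $0<\vartheta\le\beta$ on $[x_i,1[$. Since $\Pi_i$ has
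only real zeros, $\Pi_i'/\Pi_i$ has negative derivative between them. Thus
$\vartheta$ is an affine function plus a sum of terms $C/(a-y)$ with $C>0$,
where $y$ runs over the zeros of $\Pi_i'$ which are not zeros of $\Pi_i$. All
these $y$ are smaller than $x_i$, so $\vartheta$ is convex on $[x_i,1[$.

For $a\in[x_{i+1},1[$ convexity gives
\[
\vartheta(a)\le\vartheta(a-\beta)+\beta\vartheta'(a)
\le\beta\big(1+\vartheta'(a)\big).
\]
Consequently,
\[
-\frac{\Pi_i''}{\Pi_i'}=\frac{1+\vartheta'}\vartheta\ge4k+i
\qquad\text{on }[x_{i+1},1[.
\]
For $i<k$ this proves \eqref{barrier} for $i+1$, since
$-\Pi_{i+1}'/\Pi_{i+1}=-\Pi_i''/\Pi_i'+1/a$. For $i=k$ it shows that
$\Pi_k'<0<\Pi_k''$ on $[x_{k+1},1[$. Finally,
\[
\lim_{k\to\infty}x_{k+1}=\tfrac12+\ln\tfrac54=0.7231\ldots
<0.7241\ldots=a_1 .\qedhere
\]
\end{proof}

\section{Velocity moments of the critical ansatz}

\begin{lemma}\label{momentlemma}
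Let $\delta=0$. As $k\to\infty$, we have in $C^1([0,b_1])$
\[
I=b+\frac3{2\alpha}\,b(1-2b)+o\Big(\frac1\alpha\Big),\qquad
\nu=\sqrt{1-b}\,\Big(1-\frac3{16\alpha}\,\frac{b^2(1-2b)}{(1-b)^2}\Big)
+o\Big(\frac1\alpha\Big).
\]
\end{lemma}

\begin{proof}
Let $z=2b=1/a-1\in[0,8/21]$; in this proof a prime denotes $d/dz$. We write
\[
\frac{\varrho_i}\rho=b^i\Big(1+\frac{\Delta_i(z)}\alpha\Big).
\]
The functions $\Delta_i$ are smooth up to $z=0$, and $\Delta_0=\Delta_1=0$. We
have $-a\pa_a=(1+z)\pa_z$ and $-a\pa_a\ln\rho=(4k-1)/z$. Hence \eqref{recursion}
becomes
\begin{equation}\label{Delta}
z(1+z)\Delta_i'+\big(4k-1+i+3(i-1)z\big)\Delta_i
=4(k-1+i)\Delta_{i-1}+3\alpha(i-1)(1-z).
\end{equation}

We use the following maximum principle. Suppose that $y\in C^1([0,8/21])$ solves
$z(1+z)y'+Ay=S$ with $A\ge A_0>0$. At a maximum point of $|y|$ we have
$zyy'\ge0$, and hence $\|y\|_\infty\le\|S\|_\infty/A_0$.

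We apply this, with $A_0=4k-1+i$, to \eqref{Delta} and to its first two
derivatives. For $e=0,1,2$ we obtain
\[
\|\Delta_i^{(e)}\|_\infty\le4\|\Delta_{i-1}^{(e)}\|_\infty
+3e\,\|\Delta_i^{(e-1)}\|_\infty+2i,
\]
where the middle term is absent for $e=0$. Therefore
\begin{equation}\label{Dbound}
\|\Delta_i\|_{C^2}\le C\,i^2\,4^i
\end{equation}
with $C$ independent of $i$ and $k$.

Now we divide \eqref{Delta} by $4k$ and let $k\to\infty$ for fixed $i$. This
shows that $\Delta_i-\Delta_{i-1}\to\frac32(i-1)(1-z)$ uniformly. In view of
\eqref{Dbound},
\[
\Delta_i\to\tfrac34\,i(i-1)(1-2b)\qquad\text{in }C^1 .
\]
Since $I=b(1+\Delta_2/\alpha)$, this proves the first expansion.

For the second one, we write $\e^{-1}=\sqrt{1-X}=\sum_i\omega_iX^i$, where
$|\omega_i|\le1$. On the support, $X\le1-a_1^2<1$. Hence
$\nu=\sum_i\omega_i\varrho_i/\rho$, and
\[
\alpha\big(\nu-\sqrt{1-b}\big)=\sum_i\omega_i\,b^i\Delta_i .
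\]
Because $4b_1<1$, the bound \eqref{Dbound} allows us to pass to the limit term
by term in $C^1$. The limit is
\[
\tfrac34(1-2b)\,b^2\,\frac{d^2}{db^2}\sqrt{1-b}
=-\tfrac3{16}\,b^2(1-2b)(1-b)^{-3/2}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AR} H.~Andr\'easson, G.~Rein, A numerical investigation of the
stability of steady states and critical phenomena for the spherically symmetric
Einstein-Vlasov system. \emph{Class. Quantum Grav.} 23 (2006).
\bibitem{BSS} J.~Batson, D.~Spielman, N.~Srivastava, Twice-Ramanujan
sparsifiers. \emph{SIAM J. Comput.} 41 (2012).
\bibitem{Bu} H.~A.~Buchdahl, A relativistic fluid sphere resembling the Emden
polytrope of index 5. \emph{Astrophys. J.} 140 (1964).
\bibitem{Fa} E.~D.~Fackerell, Relativistic, spherically symmetric star clusters
V. A relativistic version of Plummer's model. \emph{Astrophys. J.} 165 (1971).
\bibitem{Gue} S.~G\"unther et al., A numerical stability analysis for the
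Einstein-Vlasov system. arXiv:2009.08163.
\bibitem{GRS} S.~G\"unther, G.~Rein, C.~Straub, A Birman-Schwinger principle in
general relativity: linearly stable shells of collisionless matter surrounding
a black hole. arXiv:2204.10620.
\bibitem{GSR} S.~G\"unther, C.~Straub, G.~Rein, Collisionless equilibria in
general relativity: stable configurations beyond the first binding energy
maximum. arXiv:2105.05556.
\bibitem{HL} M.~Had\v zi\'c, Z.~Lin, Turning point principle for relativistic
stars. \emph{Comm. Math. Phys.} 387 (2021).
\bibitem{HLR} M.~Had\v zi\'c, Z.~Lin, G.~Rein, Stability and instability of
self-gravitating relativistic matter distributions. \emph{Arch. Ration. Mech.
Anal.} 241 (2021).
\bibitem{HR13} M.~Had\v zi\'c, G.~Rein, Stability for the spherically symmetric
Einstein-Vlasov system---a coercivity estimate. arXiv:1205.6198.
\bibitem{HR15} M.~Had\v zi\'c, G.~Rein, On the small redshift limit of steady
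states of the spherically symmetric Einstein-Vlasov system and their stability.
arXiv:1407.4649.
\bibitem{HRS} M.~Had\v zi\'c, G.~Rein, C.~Straub, On the existence of linearly
oscillating galaxies. \emph{Arch. Ration. Mech. Anal.} 243 (2022).
\bibitem{Ip} J.~R.~Ipser, A binding-energy criterion for the dynamical
stability of spherical stellar systems in general relativity.
\emph{Astrophys. J.} 238 (1980).
\bibitem{IT} J.~R.~Ipser, K.~S.~Thorne, Relativistic, spherically symmetric
star clusters I. \emph{Astrophys. J.} 154 (1968).
\bibitem{KS} H.~Kandrup, J.~F.~Sygnet, A simple proof of dynamical stability
for a class of spherical clusters. \emph{Astrophys. J.} 298 (1985).
\bibitem{Ku} M.~Kunze, \emph{A Birman-Schwinger Principle in Galactic
Dynamics}. Birkh\"auser, 2021.
\bibitem{MSS} A.~Marcus, D.~Spielman, N.~Srivastava, Interlacing families II.
\emph{Ann. of Math.} 182 (2015).
\bibitem{Ma} S.~D.~Mathur, Existence of oscillation modes in collisionless
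gravitating systems. \emph{Mon. Not. R. Astron. Soc.} 243 (1990).
\bibitem{NL} P.~H.~Nguyen, M.~Lingam, \emph{Mon. Not. R. Astron. Soc.} 436
(2013).
\bibitem{RaRe} T.~Ramming, G.~Rein, Spherically symmetric equilibria for
self-gravitating kinetic or fluid models in the nonrelativistic and
relativistic case---a simple proof for finite extension. \emph{SIAM J. Math.
Anal.} 45 (2013).
\bibitem{Re23} G.~Rein, Stability and instability results for equilibria of a
(relativistic) self-gravitating collisionless gas---a review. \emph{Class.
Quantum Grav.} 40 (2023), 193001.
\bibitem{ST} S.~L.~Shapiro, S.~A.~Teukolsky, Relativistic stellar dynamics on
the computer II. \emph{Astrophys. J.} 298 (1985).
\bibitem{Si} W.~Simon, Criteria for (in)finite extent of static perfect fluids.
\emph{Lecture Notes in Phys.} 604, Springer, 2002.
\bibitem{ZP} Ya.~B.~Zel'dovich, M.~A.~Podurets, The evolution of a system of
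gravitationally interacting point masses. \emph{Soviet Astron.} 9 (1966).
\end{thebibliography}

\end{document}
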